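\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
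\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Hyperbolicity in products of projective spaces]{Algebraic and Kobayashi hyperbolicity of hypersurfaces in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multidegrees for which a very general hypersurface in a product of at least two projective spaces, of total dimension at least four, is algebraically hyperbolic. This settles the bidegrees $(7,3)$, $(6,3)$ and $(5,b)$ with $b\geq3$ in $\PP^3\times\PP^1$, which were left open by Yeong. We then prove that in exactly the same multidegrees, almost every hypersurface is Kobayashi hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

A complex projective variety $X$ is called \emph{algebraically hyperbolic} if there is an $\eps>0$ such that $2g(C)-2\geq\eps\deg C$ for all integral curves $C\subseteq X$, where $g$ denotes geometric genus. By Brody's theorem \cite{Brody}, $X$ is \emph{Kobayashi hyperbolic} exactly when it contains no entire curve, that is, when all holomorphic maps $\CC\to X$ are constant. Demailly \cite{Dem97} showed that the second property implies the first. The converse is a conjecture.

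Algebraic hyperbolicity of very general hypersurfaces is usually studied by the variational method of Clemens, Ein, Voisin and Pacienza \cite{Clemens,Ein,Voisin,Pacienza} and the scroll method of Coskun and Riedl \cite{CR19,CR23}. The last case in $\PP^n$, the sextic threefold, was recently settled by Lou and Zhao \cite{LZ}, and Kwon and Seo \cite{KS} treat most rational homogeneous spaces of Picard number one. Surfaces in $\PP^2\times\PP^1$ and $(\PP^1)^3$ were classified in \cite{HI,CR23}. Yeong \cite{Yeong} classified hypersurfaces in $\PP^m\times\PP^n$, apart from the bidegrees $(7,3)$, $(6,3)$ and $(5,b)$ with $b\geq3$ in $\PP^3\times\PP^1$. For arbitrary products, Mioranci \cite{Mioranci} obtained degree bounds within one of the optimal ones.

Less is known about Kobayashi hyperbolicity. Brotbek \cite{Brotbek} proved it for general members of large multiples of an ample class. The recent preprint \cite{KHC} proves it for almost every hypersurface in $\PP^n$ above a degree bound that is linear in $n$ with leading coefficient two, and \cite{Surf} proves it for general surfaces of degree at least $5$ in $\PP^3$.

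In this paper we find the exact range of multidegrees for both notions in products of projective spaces.

\begin{theorem}\label{thm-main}
Let $A=\PP^{n_1}\times\cdots\times\PP^{n_l}$, where $l\geq2$ and $D=\dim A\geq4$. Consider hypersurfaces of multidegree $(a_1,\ldots,a_l)$ with all $a_i>0$, and the condition
\begin{equation}\label{eqn-range}
a_i\geq D+n_i-2\ \text{ for all } i,\qquad\text{and}\qquad a_i\geq5\ \text{ whenever } n_i=2.
\end{equation}
\begin{enumerate}
\item If \eqref{eqn-range} holds, then
\begin{enumerate}
\item a very general hypersurface is algebraically hyperbolic, and
\item almost every hypersurface is Kobayashi hyperbolic: the equations of the hyperbolic ones form a Euclidean open set whose complement has Lebesgue measure zero.
\end{enumerate}
\item If \eqref{eqn-range} fails, then every hypersurface contains a rational or an elliptic curve.
\end{enumerate}
In particular, in $\PP^3\times\PP^1$ both conclusions of \textup{(1)} hold in bidegree $(a,b)$ if and only if $a\geq5$ and $b\geq3$.
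\end{theorem}

Part (1)(a) completes Yeong's classification, and part (1)(b) strengthens its conclusion throughout the range. Part (2) is essentially contained in \cite{Yeong,Mioranci}. For (1)(a) we follow Lou and Zhao's idea of viewing a curve as a section of a family of plane sections of low degree. We replace their use of stable maps and the logarithmic Bogomolov--Miyaoka--Yau inequality by a Schwarz lemma, which also applies to discs. The main new step for (1)(b) is to show that, for almost every hypersurface, an entire curve deforms to first order with the hypersurface, modulo a subbundle of nonnegative degree.

\subsection{Organization}
In \S\ref{sec-setup} we fix notation for algebraic curves and entire curves. In \S\ref{sec-tech} we develop four techniques, and in \S\ref{sec-main} we combine them. The proof of Theorem \ref{thm-main}(1)(a) does not use \S\ref{sec-entire}, \S\ref{sec-fol} or \S\ref{sec-def}.

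\section{Setup}\label{sec-setup}

We assume \eqref{eqn-range} in \S\S\ref{sec-setup}--\ref{sec-tech}. Write $\PP^{n_i}$ as the space of lines in $U_i$, and let $H_i$ be its hyperplane class. Put $\eE=\sum a_iH_i$, $V=H^0(A,\eE)$ and $V_i=H^0(A,\eE-H_i)$. Let $X\subseteq A$ be a smooth hypersurface with equation $F\in V$. Its canonical class is ample:
$$K_X=\sum\kappa_iH_i,\qquad \kappa_i=a_i-n_i-1\geq D-3\geq1.$$
Let $M_i\subseteq U_i^*\otimes\OO_A$ and $M_\eE\subseteq V\otimes\OO_A$ be the bundles of forms vanishing at the varying point. Then $M_\eE=\sum M_i\cdot V_i$. An \emph{$i$-line} $\ell$ is the product of a line in $\PP^{n_i}$ with a point of the other factors, and $I_\ell\subseteq V$ is the space of forms vanishing on it.

\subsection{Liftings}\label{sec-lift}
Let $G=\prod GL(U_i)$, and regard its Lie algebra $\mathfrak g$ as a space of linear vector fields.

\begin{definition}
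Let $f:Y\to X$ be a holomorphic map from a Riemann surface or a point. Let $0\neq\gG\subsetneq f^*T_X$ be a subbundle, and put $Q=f^*T_X/\gG$. A \emph{lifting modulo $\gG$} is a linear map $\nu:V\to H^0(Y,f^*T_A/\gG)$ such that
$$dF(\nu(P))=-f^*P\quad(P\in V),\qquad \nu(\zeta F)=-f^*\zeta\quad(\zeta\in\mathfrak g).$$
\end{definition}

A lifting induces a map $f^*M_\eE\to Q$, which is surjective because $G$ acts transitively. The second condition can always be imposed on the subspace $\mathfrak gF$. Indeed, if $\zeta F=0$, then $\zeta$ is tangent to $X$, and so it vanishes along $X$ because $K_X$ is ample.

Algebraic curves carry liftings by the following standard construction (see \cite[\S2]{CR23} and \cite[\S2]{Yeong}). For each genus and degree that occur on a very general hypersurface, there is a $G$-equivariant smooth family of curves $\yY\to U$, with $U\to V$ \'etale, whose fibers map birationally onto curves of that genus and degree in the corresponding hypersurfaces. On a fiber $f:Y\to X$, the derivative of the family is a lifting modulo the saturation $\gG$ of $T_Y$, and $\deg\gG\geq2-2g(Y)$. We fix one family for each genus and degree. Since there are countably many, a very general $F$ lies in the image of all the $U$, even after they have been shrunk.

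\subsection{Degrees along an entire curve}\label{sec-entire}
Suppose that $X$ contains no rational curve, and let $f:\CC\to X$ be a \emph{Brody curve}, that is, a nonconstant holomorphic map with bounded derivative. Write $\Delta_r$ for the disc $|z|<r$, and $m(r,s)$ for the mean of $\log^+\|s\|$ on $|z|=r$. The Nevanlinna characteristic $T(r)$ of $f$ satisfies $T(r)=O(r^2)$ and $\log r=o(T(r))$. Hence there is a sequence $\rR$ of radii tending to infinity with
\begin{equation}\label{eqn-doubling}
T(16r)\leq2000\,T(r/2)\qquad(r\in\rR).
\end{equation}
Limits over $\rR$ are taken along a fixed nonprincipal ultrafilter.

Let $W_0$ be a resolution of the Zariski closure of $f(\CC)$. Let $\KK$ be the field of meromorphic functions generated by $f^*\CC(W_0)$ and all derivatives of its elements. By the lemma on the logarithmic derivative, each nonzero $g\in\KK$ has characteristic $O(T(r))$ and satisfies $m(r,g^{(j)}/g)=O(\log r)$. A \emph{model} is a smooth projective variety $W$ over $W_0$ whose function field is a subfield of $\KK$ containing $\CC(W_0)$. The curve lifts to a Zariski dense curve in every model, still denoted by $f$. For a line bundle $L$ on a model, put
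$$\deg L=\lim_{r\in\rR}T_{f,L}(r)/T(r).$$
By Jensen's formula, $\deg L\geq0$ whenever $f^*L$ has a nonzero holomorphic section $s$ with $m(r,s)=O(\log r)$. We use this in two ways.
\begin{itemize}
\item[(D1)] Effective divisors have nonnegative degree. Thus $\deg$ is a movable class on each model \cite{BDPP}.
\item[(D2)] Cover $W$ by finitely many relatively compact subsets of affine charts. If $f^*L$ has a nonzero holomorphic section whose norm is bounded, on each of these sets, by a polynomial in the absolute values of derivatives of the coordinates of $f$, then $\deg L\geq0$.
\end{itemize}

A \emph{bundle} will mean a vector bundle on a model, up to pullback, and a \emph{morphism} will mean a morphism of sheaves on a common model. Injectivity and bijectivity refer to generic fibers, which we regard as $\KK$-vector spaces. Every $\KK$-subspace of a bundle $E$ becomes a subbundle on some model, so subspaces and quotients of $E$ are bundles. For example, the line in $T_W$ spanned by $f'$ has nonnegative degree by (D2). This is McQuillan's tautological inequality \cite{McQ}.

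A bijective morphism does not decrease degree, by (D1). Hence $\deg(E_1+E_2)+\deg(E_1\cap E_2)\geq\deg E_1+\deg E_2$ for subspaces of $E$. For real $c$, the function $\deg-c\rk$ is bounded above on subspaces. It attains its supremum: in the largest rank where the supremum is approached, the inequality forbids two distinct subspaces with values close to it. Let $E^{>c}$ be the smallest maximizer. Its nonzero quotients have slope $>c$, and nonzero subspaces of $E/E^{>c}$ have slope $\leq c$. Thus every morphism $E\to E'$ maps $E^{>c}$ into $E'^{>c}$. Finally, let $\mu_{\max}(E)$ be the supremum of the slopes of nonzero subspaces. Then
\begin{equation}\label{eqn-tensor}
\mu_{\max}(E\otimes E')=\mu_{\max}(E)+\mu_{\max}(E').
\end{equation}
Indeed, this holds for slopes of subsheaves with respect to a movable class on each model \cite[Theorem 4.2]{GKP}, and we take the supremum over models.

\section{Proof techniques}\label{sec-tech}

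Let $\nu$ be a lifting, and put $q=\rk Q\leq D-2$. For $1\leq i\leq l$ and $1\leq j\leq\kappa_i$, choose forms $P_{ij}\in V_i$ and integers $q_{ij}\geq0$ with $\sum q_{ij}=q$. Multiplication by $P_{ij}$ followed by $\nu$ is a map $f^*M_i\to Q$. The exterior product of these maps gives
$$w:\ \bigotimes_{i,j}{\textstyle\bigwedge^{q_{ij}}}f^*M_i\longrightarrow\det Q.$$
We call any such $w$ a \emph{determinant of $\nu$}. In \S\ref{sec-scroll} we bound the degree of a curve with a nonzero determinant, and in \S\ref{sec-osc} we show that nonzero determinants exist away from a curve in $X$. In \S\S\ref{sec-fol}--\ref{sec-def} we construct liftings along entire curves.

\subsection{Scroll considerations}\label{sec-scroll}

Exterior multiplication by the point $x_i\in U_i$ embeds $\bigwedge^kM_i^*$ as a subbundle of $\bigwedge^{k+1}U_i\otimes H_i$. Since $\det Q\otimes f^*K_X=\det\gG^*$, a determinant is a section
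$$w\in H^0(Y,\mathbb U\otimes\det\gG^*),\qquad \mathbb U=\bigotimes_{i,j}{\textstyle\bigwedge^{q_{ij}+1}}U_i.$$
If $w\neq0$, it defines a map $\lambda:Y\to\PP(\mathbb U)$. For compact $Y$ we get
\begin{equation}\label{eqn-lambda}
\deg\lambda\leq-\deg\gG.
\end{equation}
The map $(f,\lambda)$ takes values in the closed set $\Gamma\subseteq X\times\PP(\mathbb U)$ of pairs $(x,\lambda)$ such that, for all $i$ and $j$, exterior multiplication by $x_i$ in the factor $(i,j)$ kills $\lambda$. Only finitely many sets $\Gamma$ arise, because $\Gamma$ depends only on the $q_{ij}$.

\begin{lemma}\label{lem-fibers}
For general $F$, the fibers of $\Gamma\to\PP(\mathbb U)$ contain no entire curves.
\end{lemma}

\begin{proof}
The vectors that kill a nonzero element of $\bigwedge^{k+1}U_i$ form a subspace of dimension at most $k+1$. So a nonempty fiber is $X\cap S$, where $S=\prod\Lambda_i$ is a product of linear spaces with $\dim\Lambda_i\leq\min_jq_{ij}$. In particular,
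$$\sum\kappa_i\dim\Lambda_i\leq D-2.$$
The $i$-lines depend on $D+n_i-2\leq a_i$ parameters and impose $a_i+1$ conditions, so $X$ contains none. This settles the case $\dim S\leq1$.

Otherwise $D=4$, $S$ is a surface, and $\kappa_i=1$ whenever $\dim\Lambda_i>0$. By \eqref{eqn-range}, such factors have $n_i\in\{1,3\}$. We must show that $X\cap S$ has no component of genus at most one. In $S=\PP^2$ or $\PP^1\times\PP^1$, the integral curves of class $\beta$ and genus at most one depend on at most $-K_S\cdot\beta$ parameters. Each imposes $h^0(\eE|_S)-h^0(\eE|_S-\beta)$ conditions on $F$. Lines are already excluded, and three cases remain.

If $S$ is a plane in $\PP^3\times\PP^1$, then it depends on $4$ parameters and $\eE|_S=\OO(5)$. Curves of degree $2,3,4,5$ depend on at most $10,13,16,19$ parameters in all, and impose $11,15,18,20$ conditions.

If $S=\ell\times\PP^1\subseteq\PP^3\times\PP^1$, then it depends on $4$ parameters and $\eE|_S=\OO(5,3)$. For $\beta=(e,e')$ with $1\leq e\leq5$ and $1\leq e'\leq3$, conditions exceed parameters by at least $4-(e-4)(e'-2)>0$.

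If $S$ comes from two factors $\PP^1$, then it depends on $2$ parameters and $\eE|_S=\OO(3,3)$. For $1\leq e,e'\leq3$, the excess is at least $2-(e-2)(e'-2)>0$.
\end{proof}

\begin{lemma}\label{lem-schwarz}
Let $\Gamma\subseteq X\times\PP^N$ be a closed algebraic set whose fibers over $\PP^N$ contain no entire curves. There is a constant $C$ such that every holomorphic map $(f,\lambda):Y\to\Gamma$ satisfies the following.
\begin{enumerate}
\item If $Y$ is compact of genus $g\geq2$, then $\deg f\leq C(2g-2+\deg\lambda)$.
\item If $Y=\Delta_{2r}$ with $r\geq2$, then $T_f(r/2)\leq T_f(1)+C(T_\lambda(r)+\log r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point of $Y$, the origin in case (2), and choose unitary coordinates in which $\lambda$ sends it to $[1:\cdots:1]$. Let $S\subseteq Y$ be the set where some $\lambda_a$ or $\lambda_a+\lambda_b$ vanishes. In case (1), $|S|\leq C\deg\lambda$. In case (2), the first main theorem gives
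\begin{equation}\label{eqn-fmt}
\int_0^r|S\cap\Delta_s|\,\frac{ds}s\leq C(T_\lambda(r)+1).
\end{equation}
On $Y\setminus S$ the ratios $\lambda_a/\lambda_b$ omit $0,-1,\infty$. By the Schwarz--Pick lemma, $d\lambda$ is uniformly bounded with respect to the Poincar\'e metric of $Y\setminus S$. So is $df$, since otherwise Brody's reparametrization lemma would produce an entire curve in $\Gamma$ along which $\lambda$ is constant. Now (1) follows from the Gauss--Bonnet formula.

For (2), let $1\leq s\leq r/2$ and rescale $\Delta_{2s}$ to $\Delta_2$. Let $e^{2u}|dz|^2$ be the Poincar\'e metric of $\Delta_2\setminus S$. It dominates that of $Y\setminus S$. Moreover $u\geq0$, and the distributional Laplacian of $u$ is $e^{2u}-2\pi\sum_{a\in S}\delta_a$. Fix a cutoff function $\chi$ on $\Delta_2$ that equals $1$ on $\Delta_1$. The finite integral $I=\int\chi^4e^{2u}$ satisfies
$$I-2\pi|S\cap\Delta_2|\leq C\int\chi^2u\leq C\int\chi^2e^u\leq C'\sqrt I.$$
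Therefore, in the original coordinate, the area of $f$ on $\Delta_s$ is $O(|S\cap\Delta_{2s}|+1)$. Integrate against $ds/s$ and apply \eqref{eqn-fmt}.
\end{proof}

\subsection{Osculating lines}\label{sec-osc}

\begin{lemma}[cf.\ \cite{CR23,Yeong}]\label{lem-line}
Let $\nu$ be a lifting at a point $x\in X$, and suppose that all its determinants vanish. Then $q=D-2$, and there is an $i$-line $\ell\ni x$ with $a_i=D+n_i-2$ and $\nu(I_\ell)=0$.
\end{lemma}

\begin{proof}
Say that a vector $\nu(hP)$ with $h\in M_i|_x$ and $P\in V_i$ has index $i$. These vectors span $Q$. No basis chosen among them can have at most $\kappa_i$ vectors of each index $i$, since it would give a nonzero determinant. As $\kappa_i\geq D-3$, we get $q=D-2\geq2$, and every such basis uses a single index $i$, with $\kappa_i=D-3$. By the exchange lemma, all vectors of other indices are zero.

If a map $h\mapsto\nu(hP)$ with $P\in V_i$ had rank at least two, we could extend two independent vectors of its image to a basis, using $D-3$ forms in all. So these maps form a linear space of maps of rank at most one. Their images span $Q$, so they do not lie in one line. Hence the nonzero maps have a common kernel, a hyperplane in $M_i|_x$. This hyperplane defines $\ell$.
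\end{proof}

In the situation of the lemma, put $m=n_i$ and $a=a_i=D+m-2$. Choose coordinates $X_0,\ldots,X_m$ with $x_i=[1:0:\cdots:0]$ and with $\ell$ given by $X_2=\cdots=X_m=0$. Then $\nu$ induces a surjection $H^0(\OO_\ell(a)(-x))\to Q$ with kernel of dimension $m$. The Euler field and the fields $X_1\partial_j$ vanish at $x$, so this kernel contains
\begin{equation}\label{eqn-span}
K=\langle F,\ X_1\partial_0F,\ X_1\partial_1F\rangle|_\ell\qquad\text{and}\qquad X_1\partial_2F|_\ell,\ \ldots,\ X_1\partial_mF|_\ell.
\end{equation}
As $F$ varies with $F|_\ell$ fixed, the last $m-1$ vectors take arbitrary values in $H^0(\OO_\ell(a)(-x))$. If $F|_\ell\neq0$, then $\dim K-1$ is the dimension of the orbit of its divisor under $\operatorname{Aut}(\ell,x)$. Thus $\dim K\leq1$ forces $F|_\ell\in\CC X_1^a$, and $\dim K=2$ forces the divisor to be supported at $x$ and one other point.

\begin{lemma}\label{lem-Z}
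For general $F$, there is a closed algebraic set $Z\subseteq X$ of dimension at most one such that every lifting at a point of $X\setminus Z$ has a nonzero determinant.
\end{lemma}

\begin{proof}
We count the pairs $x\in\ell$ for which $F(x)=0$ and \eqref{eqn-span} spans a space of dimension at most $m$. All pairs $x\in\ell$ in $A$ form a variety of dimension $a+1$. Put $k=\dim K$. The cases $k\leq1$, $k=2$ and $k=3$ impose at least $a$, $a-1$ and $1$ conditions on $F|_\ell$. If $k\geq2$, then $m-1$ vectors in a space of dimension $a-k$ must have rank at most $m-k$. This is impossible or imposes $(k-1)(D-2)$ further conditions. For general $F$, the three loci therefore have dimensions at most $1$, $4-D$ and $m-D+2$. The last number is at most one because $l\geq2$.
\end{proof}

The next lemma adapts arguments of Voisin \cite{Voisin}, Pacienza \cite{Pacienza} and Yeong \cite[\S3.2]{Yeong}.

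\begin{lemma}\label{lem-osc}
Let $\yY\to U$ be a family as in \S\ref{sec-lift}. If all determinants vanish at a general point of $\yY$, then its fibers have genus at least two.
\end{lemma}

\begin{proof}
Near a general point, the fiber of $\yY\to A$ over $x$ is a submanifold $B\subseteq V$ with tangent space $\ker\nu|_x$. Lemma \ref{lem-line} gives a line $\ell$, depending holomorphically on $F\in B$, with $I_\ell\subseteq T_FB$. Write nearby lines through $x$ as $X_j=c_jX_1$ for $j\geq2$, and put $\partial_c=\sum c_j\partial_j$. Let $\psi:I_\ell\to\CC^{m-1}$ be the derivative of $F\mapsto\ell$ along $I_\ell$.

Let $P_1,P_2$ be vector fields on $B$ with values in $I_\ell$. Differentiating the identities $P_1|_\ell=P_2|_\ell=0$ gives
$$[P_1,P_2]|_\ell=X_1(\partial_{\psi(P_2)}P_1-\partial_{\psi(P_1)}P_2)|_\ell.$$
The bracket is tangent to $B$, so $\nu$ kills it. Hence the surjection
$$I_\ell\to\Hom(\operatorname{im}\psi,Q),\qquad P\mapsto\big(c\mapsto\nu(X_1\partial_cP)\big),$$
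vanishes on $\ker\psi$. Thus $q\rk\psi\leq\rk\psi$, and $\psi=0$. It follows that $B$ contains a neighborhood of $F$ in $F+I_\ell$, on which $\ell$ is constant. At a general point of this neighborhood, \eqref{eqn-span} spans a space of dimension $\min(a,\dim K+m-1)$. This is at most $m$, so $\dim K\leq1$.

Consequently a general fiber of $\yY$ maps nonconstantly to the locus of pairs $x\in\ell$ such that $F|_\ell$ vanishes to order $a$ at $x$. This is the zero locus of a general section of a globally generated bundle of rank $a$, so it is a smooth curve. Let $\sigma$ be the Pl\"ucker class. The bundle has graded pieces $\eE+j(\sigma-2H_i)$ for $0\leq j<a$, and the variety of pairs has canonical class $-m\sigma-2H_i-\sum_{k\neq i}(n_k+1)H_k$. By adjunction, the curve has the ample canonical class
$$\Big(\tbinom a2-m\Big)\sigma+(a-2)H_i+\sum_{k\neq i}(aa_k-n_k-1)H_k.$$
So all its components have genus at least two.
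\end{proof}

\subsection{A foliation tangent to an entire curve}\label{sec-fol}

We return to the setting of \S\ref{sec-entire}. Let $\partial=d/dz$, and let $\Omega_\KK$ be the space of K\"ahler differentials of $\KK$ over $\CC$. The Lie derivative $\nabla(g\,dh)=g'\,dh+g\,d(h')$ makes $\Omega_\KK$ a finitely generated module over $\KK[\nabla]$, which is a left and right principal ideal domain. Let $\Omega^0$ be the submodule of forms that vanish on $\partial$, and let $\tT$ be its torsion submodule. Thus $\tT$ is the largest finite-dimensional $\nabla$-stable subspace of $\Omega^0$, and $\Omega^0/\tT$ is a free module. The following fact is familiar from control theory (cf.\ \cite{AMP}).

\begin{lemma}\label{lem-frob}
We have $d\tT\subseteq\tT\wedge\Omega_\KK$.
\end{lemma}

\begin{proof}
The map $\tT\to\bigwedge^2(\Omega_\KK/\tT)$ induced by $d$ is $\KK$-linear and commutes with $\nabla$. Since $\iota_\partial d\omega=\nabla\omega\in\tT$ for $\omega\in\tT$, its image lies in $\bigwedge^2(\Omega^0/\tT)$. The tensor square over $\KK$ of a free module has no torsion: filtered by order, its graded module is free over $\KK[s,t]$, with $\nabla$ acting as $s+t$. So the map is zero.
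\end{proof}

Our goal is to prove that the positive part $\Omega_X^{>0}$ maps into $\tT$. The first step is the algebraicity argument of Bost \cite{Bost} and Bogomolov--McQuillan \cite{BM}, applied to a tower of Grassmann bundles. The passage from a fibration to the criterion of Campana and P\u aun through a toroidal model also appears in \cite[\S7]{Mean}.

\begin{lemma}\label{lem-tower}
For every $\eps>0$ there is a model $W$ with $\mu_{\max}(T_W)\leq\eps$.
\end{lemma}

\begin{proof}
Call a morphism of models $W'\to W$ \emph{good} if the kernel of $T_{W'}\to T_W$ has no subspace of positive degree. Birational morphisms are good, and so are composites of good morphisms. Put $\hH(W)=T_W^{>\eps}$ and $d(W)=\deg\hH(W)-\eps\rk\hH(W)\geq0$. If $W'\to W$ is good, then
$$d(W')\leq d(W)-\eps\rk\ker\big(\hH(W')\to\hH(W)\big).$$
Among the models that are good over $W_0$, consider those with $d<\inf d+\eps$, and choose one, $W_1$, that minimizes $p=\rk\hH(W_1)$. Then $\hH(W)\to\hH(W_1)$ is bijective for every good $W\to W_1$. We assume that $p>0$ and find a rational curve in $X$.

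\textbf{Step 1: a tower.} Given $W_j$, put $\hH_j=\hH(W_j)$. This subspace lifts $f$ to the Grassmann bundle of $p$-planes in $T_{W_j}$. Let $W_{j+1}$ be a resolution of the Zariski closure of the lift. The relative tangent space of $W_{j+1}\to W_j$ injects into $\Hom(\hH_j,T_{W_j}/\hH_j)$, so this morphism is good by \eqref{eqn-tensor}.

Choose $u_1,\ldots,u_p\in\CC(W_1)$ whose differentials form a basis of $\hH_1^*$. The dual bases of the $\hH_j$ define derivations $\xi_1,\ldots,\xi_p$ of $\LL=\bigcup\CC(W_j)$. The field $\CC(W_{j+1})$ is generated by $\CC(W_j)$ and its images under the $\xi_i$. Local sections $\omega$ of $\hH_j^\perp$ are regular forms on $W_{j+1}$, and $\omega([\xi_i,\xi_k])=-d\omega(\xi_i,\xi_k)$. So the bracket is a morphism $\bigwedge^2\hH_{j+1}\to T_{W_j}/\hH_j$. It vanishes by \eqref{eqn-tensor}. Since the brackets also kill the $u_i$, the $\xi_i$ commute.

\textbf{Step 2: the tower stops.} Let $B$ be very ample on $W_1$, and let $E$ be the trivial bundle with fiber $H^0(W_1,mB)$. Write a basis $s_a$ of this space as rational functions, and put
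$$E^i=\Big\{\sum c_a\otimes s_a:\ c_a\in\KK,\ \sum c_a\,\xi^\beta s_a=0\text{ for }|\beta|<i\Big\}.$$
The quotient $E^i/E^{i+1}$ has rank $e_i\leq\binom{i+p-1}{p-1}$. A local section $\theta_j$ of $\hH_j$ takes regular functions on $W_j$ to regular functions on $W_{j+1}$. Thus the expression $\sum c_a\,\theta_i\cdots\theta_1s_a$ defines an injective morphism
$$E^i/E^{i+1}\to\hH_1^*\otimes\cdots\otimes\hH_i^*\otimes\OO(mB).$$
Quotients of $E$ have nonnegative degree, so $\sum e_i(m\deg B-i\eps)\geq0$. At least half of $\sum e_i$ therefore comes from $i\leq2m\deg B/\eps$, and $\sum e_i=O(m^p)$.

By the Wronskian criterion, $\sum e_i$ is the dimension of the span of the $s_a$ over the field of constants of the $\xi_i$ in $\LL$. Hence $\CC(W_1)$ is algebraic over $\LL_0(u_1,\ldots,u_p)$ for some finitely generated field $\LL_0$ of constants. The compositum of $\LL_0$ and $\CC(W_1)$ is then stable under the $\xi_i$, so it equals $\LL$. We may enlarge $\LL_0$ to be algebraically closed in $\LL$.

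\textbf{Step 3: rational curves.} By weak toroidalization \cite[Theorem 2.1]{AK}, the extension $\LL_0\subseteq\LL$ comes from a toroidal morphism $W\to S$ of smooth projective varieties with simple normal crossing boundaries, where $W$ maps birationally onto some $W_j$. Let $\fF\subseteq T_W$ be the saturated sheaf of vector fields tangent to the fibers. Its generic fiber is $\hH(W)$. Let $\Sigma$ be the reduced preimage of the boundary of $S$. After blowing up strata of $\Sigma$, we may assume that $\deg\Sigma$ is within $\eps$ of its infimum over all sequences of such blowups.

Locally write $\Sigma=\{x_1\cdots x_s=0\}$. The morphism is monomial, so a logarithmic volume form on $S$ pulls back to a nowhere zero logarithmic form $\omega$ with nowhere zero residue along each component of $\Sigma$. The coefficient ideal of $x_1\cdots x_s\,\omega$ therefore contains the ideal $J$ generated by the products $\prod_{i\neq a}x_i$ (with $J=\OO$ off $\Sigma$), and this form generates the determinant of the conormal sheaf of $\fF$. A sequence $\sigma$ of blowups of strata turns $J$ into the ideal of a divisor $R$. Along a boundary divisor on which $x_i$ has order $w_i$, the ideal $J$ has order $\sum w_i-\max w_i$. So $R\leq\sigma^*\Sigma-(\sigma^*\Sigma)_{\rm red}$, and
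$$\deg\hH(W)-\deg\det\fF\leq\deg R\leq\eps.$$
Nonzero quotients of $\hH(W)$ have degree greater than $\eps$. Hence all nonzero torsion-free quotients of $\fF$ have positive degree with respect to our movable class. By \cite[Theorem 1.1]{CP}, a foliation with this property has rationally connected general leaves. They are not contracted in $X$, because $W\to W_0$ is good. So $X$ contains a rational curve, a contradiction.
\end{proof}

The bound $\mu_{\max}(T_W)\leq\eps$ is preserved by birational modifications. It is also preserved if we adjoin first derivatives, by resolving the Zariski closure of $[f':1]$ in the bundle of lines in $T_W\oplus\OO$. Indeed, the tautological line $L$ has nonnegative degree by (D2) and maps bijectively to $\OO$, so $\deg L=0$. Then $T_W\to(T_W\oplus\OO)/L$ is a bijective morphism between bundles of equal degree, so it preserves the degree of every subspace. Thus the relative tangent bundle $\Hom(L,(T_W\oplus\OO)/L)$ has $\mu_{\max}\leq\eps$.

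Repeating this operation gives fields $\LL_1\subseteq\LL_2\subseteq\cdots$ with union $\KK$. If $u$ is a transcendence basis of $\LL_j/\LL_{j-1}$, then $\LL_{j+1}=\LL_j(u')$. So the successive transcendence degrees decrease to the differential transcendence degree $\rho\leq\dim X$ of $\KK$. Fix a large $j$. Choose transcendence bases $y_0,\ldots,y_c$ of $\LL_{j-1}/\CC$ and $u_1,\ldots,u_\rho$ of $\LL_j/\LL_{j-1}$. The derivatives of positive order of the $u_i$ are algebraically independent over $\LL_j$. On any model $W$ with function field $\LL_j$, the rational forms
$$\omega_a=dy_a-(y_a'/y_0')\,dy_0\qquad(1\leq a\leq c)$$
vanish on $f'$. Let $\nN\subseteq\Omega_W$ be their span.

The next lemma is a numerical form of Demailly's theorem on directed varieties \cite{Dem11}. Our distribution may be singular along $f$. We derive the lemma from the nonsingular, absolute case of his estimate.

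\begin{lemma}\label{lem-jets}
For every such model $W$, we have $\deg(\Omega_W/\nN)\leq0$.
\end{lemma}

\begin{proof}
Put $n=\dim W$. Fix an ample $\QQ$-divisor $B$ and a small $\delta>0$. Let $E$ be the Green--Griffiths bundle of jet differentials of order $k$ and weight $m$ on $W$, and put
$$h_k=1+\frac12+\cdots+\frac1k,\qquad e=\frac{mh_k}{nk},\qquad L=e(B-K_W).$$
Throughout, $m\gg k\gg1$ and $m$ is sufficiently divisible. By \cite[Theorem 2.37]{Dem11}, there is a constant $c_0>0$, independent of $k$ and $m$, such that
\begin{equation}\label{eqn-demailly}
h^0(W,E\otimes L)\geq c_0\,e^n\rk E.
\end{equation}

\textbf{Step 1: typical monomials.} Over $\CC(W)$, jet differentials are polynomials in $n$ series of variables of weights $1,\ldots,k$. These are the successive total derivatives of the coframe $\omega_1,\ldots,\omega_c,dy_0,du_1,\ldots,du_\rho$. Let $b_a$ be the degree of a monomial in the $a$-th series. Choose a monomial of weight $m$ uniformly at random. As $m\to\infty$, the variable $b_a/e$ converges in law, and in moments, to
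$$\frac{nk}{\sum_{i,j}t_{ij}}\cdot\frac1{h_k}\sum_{j=1}^k\frac{t_{aj}}j,$$
where the $t_{ij}$ are $nk$ independent standard exponential variables. The last sum has the law of the maximum of $k$ such variables, with distribution function $(1-\exp(-t))^k$. Hence, as $k\to\infty$, the moments of $b_a/e$ remain bounded, and
\begin{equation}\label{eqn-tails}
\operatorname{Prob}\big(b_a<(1-\delta)e\big)=O\big(\exp(-k^{\delta/3})\big),\qquad\operatorname{Prob}\big(b_a>(1+\delta)e\big)=o(1).
\end{equation}

\textbf{Step 2: a section with typical initial term.} The coefficient of a monomial in a section of $E\otimes L$ is a rational section of $L$. Its poles are bounded by $m$ times a divisor independent of $k$ and $m$, because each differentiation in our coframe raises pole orders by a bounded amount. So the coefficient lies in a space of dimension $O(m^n)=O(k^ne^n)$. By \eqref{eqn-tails}, removing all monomials with some $b_a<(1-\delta)e$ imposes only $o(e^n\rk E)$ linear conditions.

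Next let $E'\subseteq E$ be the saturated subsheaf spanned by the monomials with $b_1+\cdots+b_c>(1+\delta)ce$. It has rank $o(\rk E)$. The standard filtration of $E$ has graded pieces $\bigotimes_j\Sym^{\alpha_j}\Omega_W$, which embed in sums of copies of $\OO(|\alpha|B')$ for a fixed ample $B'$. Therefore
$$h^0(E'\otimes L)\leq C\sum_\alpha\rk(\operatorname{gr}_\alpha E')\,(|\alpha|+e)^n=o(e^n\rk E),$$
by the Cauchy--Schwarz inequality and the bound on moments.

Comparing with \eqref{eqn-demailly}, we find a section $P$ that satisfies the linear conditions and does not lie in $E'\otimes L$. Let $P_b$ be its part of lowest total degree $b$ in the first $c$ series. Every monomial of $P_b$ satisfies
\begin{equation}\label{eqn-typical}
|b_a-e|\leq2c\delta e\qquad(1\leq a\leq c).
\end{equation}

\textbf{Step 3: evaluation.} For constants $\gamma_1,\ldots,\gamma_k$, let $\gamma(z)$ be the $k$-jet at $t=0$ of $f(z+\gamma_1t+\cdots+\gamma_kt^k)$. This is a curve in the jet space $J=J_kW$, on which the variables of the first $c$ series vanish. If the $\gamma_j$ are treated as indeterminates, the values of the remaining variables are algebraically independent over $\CC(W)$. Indeed, by induction on $j$, the field they generate contains $\gamma_j$ and the $u_i^{(j)}$. So we can choose the constants such that $P$, viewed as a section of $L$ on $J$, has order exactly $b$ at a general point of $\gamma$. Its $b$-th differential is a nonzero holomorphic section $s$ of $\Sym^bN\otimes f^*L$. Here $N\subseteq\gamma^*\Omega_J$ is the subbundle spanned generically by the differentials of the variables of the first $c$ series.

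The bundle $\Omega_J$ is filtered by jet order, with graded pieces $\Omega_W$. The differential of the variable of weight $j$ in the $a$-th series has order $j$ and symbol $\omega_a$. Order these differentials first by $j$ and then by $a$. This gives a full flag in $N$ whose quotient of index $(j,a)$ maps holomorphically and nontrivially to the pullback of
$$\nN_a=\langle\omega_1,\ldots,\omega_a\rangle/\langle\omega_1,\ldots,\omega_{a-1}\rangle.$$
The leading term of $s$ for the induced flag in $\Sym^bN$ thus gives a nonzero holomorphic section of $f^*(L\otimes\bigotimes\nN_a^{b_a})$, with exponents as in \eqref{eqn-typical}. Use the Euclidean norms of the jet coordinates in the charts of (D2). The maps just described are then bounded, and $\|s\|$ is bounded by a polynomial in these coordinates. Hence
$$\sum_ab_a\deg\nN_a+e(\deg B-\deg K_W)\geq0.$$
Divide by $e$, and let $\delta$ and $B$ tend to zero. We obtain $\deg\nN\geq\deg K_W$.
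\end{proof}

\begin{proposition}\label{prop-fol}
The image of $\Omega_X^{>0}$ in $\Omega_\KK$ is contained in $\tT$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ such that $\Omega_X^{>0}=\Omega_X^{>\mu}$ for $\mu=\eps\dim X$. Take $W$ as in Lemma \ref{lem-jets}, with $\mu_{\max}(T_W)\leq\eps$. The subspace $\pP=\Omega_W^{>\mu}$ of $\Omega_\KK$ can only grow under birational modifications of $W$, so we may assume that it no longer changes. It contains the image of $\Omega_X^{>0}$.

The bundle $\Omega_W/\nN$ has rank at most $\dim X+1$ and nonpositive degree, and its quotients have slope at least $-\eps$. So its subspaces have slope at most $\mu$. It follows that $\pP\subseteq\nN\subseteq\Omega^0$.

Choose a birational morphism $W'\to W$ on which $\nN$ is a subbundle of the pullback of $\Omega_W$. Its local frames $\theta_a$ are regular forms on $W'$. Let $W''\to W'$ be a model on which $\pP$ is a subbundle. For a local section $\sum g_a\theta_a$ of $\pP$ on $W''$, Cartan's formula gives
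$$\nabla\sum g_a\theta_a=\sum\big(dg_a(f')\,\theta_a+g_a\,\iota_{f'}d\theta_a\big).$$
Thus $\nabla$ induces a morphism $\pP\otimes L\to\Omega_{W'}/\Omega_{W'}^{>\mu}$, where $L\subseteq T_{W''}$ is the line spanned by $f'$. Since $\deg L\geq0$, this morphism is zero. So $\pP$ is $\nabla$-stable, and $\pP\subseteq\tT$.
\end{proof}

From now on, $\gG\subseteq f^*T_X$ is the annihilator of $\Omega_X^{>0}$. It is dual to $\Omega_X/\Omega_X^{>0}$, so
\begin{equation}\label{eqn-G}
\deg\gG\geq0.
\end{equation}
It contains $f'$, and it is a proper subbundle because $K_X$ is ample.

We now write the foliation in coordinates. The space $\tT$ is defined over a finitely generated field $\LL$ with $\CC(W_0)\subseteq\LL\subseteq\KK$. By Lemma \ref{lem-frob}, its annihilator has a basis of commuting derivations $\xi_1,\ldots,\xi_p$ of $\LL$, with $\xi_iu_j=\delta_{ij}$ for suitable $u_j\in\LL$. On $\LL$ we have $\partial=\sum u_i'\xi_i$. Choose a standard affine chart of $A$ meeting $f(\CC)$, with coordinates $w_1,\ldots,w_D$ such that $F_D=\partial F/\partial w_D$ does not vanish identically along $f$. By inverting a common denominator, we find an algebra $\CC[x_1,\ldots,x_n]\subseteq\LL$ that is stable under the $\xi_i$, and whose list of generators begins with $u_1,\ldots,u_p,w_1,\ldots,w_D,1/F_D$.

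The generators define a meromorphic map $\ff:\CC\dashrightarrow\CC^n$. The derivations extend to polynomial vector fields $\xi_i=\partial/\partial u_i+\sum_{a>p}\xi_{ia}\,\partial/\partial x_a$, which are tangent to the Zariski closure of $\ff$ and commute on it. Let $\omega$ be the vector of forms $dx_a-\sum_i\xi_{ia}du_i$ for $a>p$. Then
\begin{equation}\label{eqn-tangent}
\omega(\ff')=0,\qquad d\omega(\ff',\xi_i)=0.
\end{equation}
By Proposition \ref{prop-fol}, the images of the $\xi_i$ in $f^*T_X$ lie in $\gG$. These coordinates do not depend on the degree function. We may therefore translate $z$ before choosing $\rR$, and assume that $\ff$ has no pole at $0$.

\subsection{Deforming entire curves}\label{sec-def}

This subsection replaces the families $\yY\to U$ of \S\ref{sec-lift}. We need a quantitative Sard lemma in the manner of Yomdin \cite{YC}.

\begin{lemma}\label{lem-sard}
Fix an integer $k$, a ball $\mathbb B\subseteq V$ and $0\neq P\in V$. There is a constant $C$ with the following property. Let $M\geq2$, and let $\Psi$ and $\Phi$ be tuples of at most $k$ real rational functions of degree at most $M$ on $V\times\mathbb R^k$. Then for all $F\in\mathbb B$ outside a set of measure at most $1/M$, at every point $(F,s)$ where $\Psi=0$ and $|\Phi|\leq1$ there is a tangent vector $(P,\dot s)$ with $d\Psi(P,\dot s)=0$ and $|d\Phi(P,\dot s)|\leq M^C$.
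\end{lemma}

\begin{proof}
Consider the points at which there is no such vector with $|d\Phi|\leq R$. They form a semialgebraic set. Choose a semialgebraic section $s(F)$ over its projection to $\mathbb B$. In a fixed number of variables, quantifier elimination and cylindrical decomposition have polynomial complexity \cite{BPR}. We can thus arrange that, on each real line parallel to $P$, the domain of $s$ is a union of $M^{O(1)}$ points and intervals on which all components of $\Phi(F,s(F))$ are monotone. The bound does not depend on $R$. Apart from finitely many points of the line, $s$ is differentiable, and the derivative of $\Phi(F,s(F))$ in the direction $P$ has norm greater than $R$. So the intervals have total length at most $M^{O(1)}/R$. Apply Fubini's theorem with $R=M^C$.
\end{proof}

\begin{proposition}\label{prop-def}
The following holds for almost every $F\in V$. Suppose that $X$ contains no rational curve, and let $f$, $\ff$, $\rR$ and $\gG$ be as above. Then for all large $r\in\rR$, there is a lifting $\nu$ modulo $\gG$ on $\Delta_{2r}$ with
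$$\log^+\|\nu(0)\|+m(r,\nu)=O(\log T(r)).$$
\end{proposition}

\begin{proof}
It suffices to construct, for each $P$ in a fixed basis of $V$, a section $v$ of $f^*T_A/\gG$ that satisfies $dF(v)=-f^*P$ and these bounds. We then use such sections on a complement of $\mathfrak gF$. We may also restrict $F$ to a fixed ball.

Let $y\in\CC^b$ be the tuple formed by $\ff(0)$ and the coefficients of the $\xi_{ia}$. By the \emph{type} of our data we mean the chart of $A$, the integers $n$ and $p$, the degrees of the $\xi_{ia}$, and the ideal of $y$ in the polynomial ring over $\QQ$. There are countably many types, so we fix one. Put
$$\tau=\lceil T(r)\rceil,\quad m=\tau^{7p},\quad\delta=\exp(-\tau^3),\quad\Theta=\exp(\tau^5),\quad\eta=\exp(-\tau^6).$$
We call a quantity \emph{moderate} if it is at most $\exp(O(\tau^4))$, and we write $O^*(t)$ for a quantity bounded by $\Theta^{O(1)}t$. Implied constants may depend on $f$, but the exceptional sets will depend only on the type and on $\tau$.

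By \eqref{eqn-doubling}, $\ff$ has $O(\tau)$ poles in $\Delta_{8r}$, counted with multiplicity, and $m(8r,\ff)=O(\tau)$. Also $\log r=o(\tau)$. By the Poisson--Jensen formula and Cauchy's estimates, $\ff$, $\ff'$ and $\ff''$ are moderate at all points of $\Delta_{4r}$ at distance at least $\delta/4$ from the poles. Let $\Delta'$ be the set of points of $\Delta_{3r}$ at distance more than $\delta/2$ from the poles.

\textbf{Step 1: auxiliary polynomials.} For a small constant $c>0$ and $N=\lfloor cm^{1+1/p}\rfloor$, there are fewer multi-indices $\beta\in\mathbb N^p$ with $|\beta|<N$ than monomials of degree at most $m$ in $p+1$ variables. So for each $a>p$ there is a nonzero polynomial $\Pi_a(u,x_a)$ of degree at most $m$ with
$$(\xi^\beta\Pi_a)(\ff(0))=0\qquad(|\beta|<N).$$
The entries of this linear system are polynomials in $y$ over $\QQ$ of degree $m^{O(1)}$, and the type determines which minors vanish. By Cramer's rule we may take $\Pi_a=\Pi_a(y;u,x_a)$, a polynomial of total degree $m^{O(1)}$ that depends only on the type and on $m$.

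For the estimates in Steps 1 and 2, divide $\Pi_a(y;\cdot)$ by its largest coefficient. If $|\beta|\leq4m$, then $\xi^\beta\Pi_a$ has degree $O(m)$ and coefficients at most $\exp(O(m\log m))$. Its composite with $\ff$ vanishes to order at least $N-4m$ at $0$, because $\partial=\sum u_i'\xi_i$. For $z\in\Delta'$, the Poisson--Jensen formula on $\Delta_{8r}$ gives
\begin{equation}\label{eqn-small}
\log|(\xi^\beta\Pi_a)(\ff(z))|\leq-(N-4m)\log\tfrac83+O(m\tau^4)\leq8m\log\eta.
\end{equation}

\textbf{Step 2: an algebraic approximation to the leaf.} We claim that for each $z\in\Delta'$ there are a point $x\in\CC^n$ and derivatives $\Psi_a=(\partial/\partial x_a)^{j_a}\Pi_a$ with the following properties.
\begin{itemize}
\item[(i)] $\Psi_a(x)=0$ and $(\partial\Psi_a/\partial x_a)(x)\neq0$ for all $a>p$.
\item[(ii)] $|x-\ff(z)|/\eta^2$ is moderate.
\item[(iii)] $|\omega(\dot x)|\leq\Theta\eta^2|\dot x|$ for all vectors $\dot x$ tangent to $\{\Psi=0\}$ at $x$.
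\end{itemize}

The leaf through $\ff(z)$ is a graph $x_a=\phi_a(u)$ over a ball about $u(z)$ whose inverse radius is moderate, and it stays within distance $1$ of $\ff(z)$ there. Let $B$ be the concentric ball of radius $\eta^2$. Taylor's formula to order $4m$ and \eqref{eqn-small} give $|\Pi_a(u,\phi_a(u))|\leq\eta^{7m}$ on $B$.

On the other hand, $\Pi_a$ has degree at most $m$ and a coefficient equal to $1$. So there is a number $t$ with $|t-x_a(z)|\leq1$ and $\sup_B|\Pi_a(\cdot,t)|\geq\eta^{2m}\exp(-O(m\tau^4))$. By the Remez inequality \cite{BG}, a polynomial of degree at most $m$ is smaller than $\theta^m$ times its supremum on a fraction at most $O(\theta)$ of a ball. Hence $|\Pi_a(u,t)|\geq\eta^{3m}$ outside a fraction $1/(2n)$ of $B$. For these $u$, factoring $\Pi_a(u,\cdot)$ shows that it has a root within $3\eta^4$ of $\phi_a(u)$.

Let $\phi_a^1$ be the affine Taylor polynomial of $\phi_a$ at $u(z)$. The roots just found lie in the region $u\in B$, $|x_a-\phi_a^1(u)|\leq R\eta^4$, with $R$ moderate. An affine map takes this region to a product of unit balls, in which $\{\Pi_a=0\}$ has volume $O(m)$. In these rescaled coordinates, the points where a sheet has slope greater than $m$ project onto a fraction $O(1/m)$ of $B$. We can therefore choose $u\in B$ and, for each $a$, a root $x_a$ in the region, lying on a sheet of locally constant multiplicity $j_a+1$ along which $|dx_a-d\phi_a^1|\leq mR\eta^2|du|$. Near this root, the sheet is the zero set of $\Psi_a$. Since $dx_a-d\phi_a^1$ is the $a$-th component of $\omega$ at $\ff(z)$, the claim follows.

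Since $1/F_D$ is moderate, there is also a point $\tilde w\in X$, within a moderate multiple of $\eta^2$ of $f(z)$, that has the same coordinates $w_1,\ldots,w_{D-1}$ as $x$.

\textbf{Step 3: moving the approximation.} Choose a maximal $\eta$-separated subset $\{z_j\}$ of $\Delta'$, and fix data $x^j,\Psi^j,\tilde w^j$ at each $z_j$ as in Step 2. Call a pair $(j,k)$ \emph{adjacent} if $|z_j-z_k|\leq4\eta$; we allow $j=k$. For such a pair, $(x,x^*,\tilde w)=(x^j,x^k,\tilde w^j)$ satisfies the equations
\begin{equation}\label{eqn-psi}
\Psi^j(y;x)=\Psi^k(y;x^*)=0,\qquad F(\tilde w)=0,\qquad w_i(\tilde w)=w_i(x)\quad(i<D).
\end{equation}
Fix a real algebraic embedding $\iota$ of $A$ in a small Euclidean ball. By (ii) and \eqref{eqn-tangent}, the tuple
\begin{equation}\label{eqn-phi}
\frac y\Theta,\qquad\frac x\Theta,\qquad\frac{x^*-x}{\Theta\eta},\qquad\frac{\omega_{y,x}(x^*-x)}{\Theta\eta^2},\qquad\iota(\tilde w)
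\end{equation}
is small when $r$ is large. The notation $\omega_{y,x}$ records that the coefficients of $\omega$ are part of $y$.

Apply Lemma \ref{lem-sard} to $2b+1$ copies of \eqref{eqn-psi} and \eqref{eqn-phi}, with common variables $F,y$ and separate variables $x,x^*,\tilde w$. For a given $\tau$ there are only $m^{O(1)}$ such systems, one for each choice of the orders $j_a$. Taking $M$ to be a large power of $\tau$ makes their exceptional sets have total measure at most $\tau^{-2}$. By the Borel--Cantelli lemma, almost every $F$ avoids these sets for all large $\tau$. We assume that our $F$ does.

For each adjacent pair, consider the $\dot y\in\CC^b$ that extend to a vector $(P,\dot y,\dot x,\dot x^*,\dot w)$ which satisfies the linearization of \eqref{eqn-psi}, and along which \eqref{eqn-phi} has derivative at most $M^C$. These $\dot y$ form a convex set. Any $2b+1$ of these finitely many sets meet. By Helly's theorem they have a common point $\dot y$, which we fix.

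\textbf{Step 4: an almost holomorphic section.} By (i), the equation $d\Psi^j(\dot y,\dot x)=0$ has a unique solution with $\dot u=0$. Write it as $(0,g_j)\in\CC^p\times\CC^{n-p}$. For an adjacent pair, the vectors of Step 3 satisfy $\dot y,\dot x=O^*(1)$ and $\dot x^*-\dot x=O^*(\eta)$. By (iii),
$$\omega_x(\dot x)=g_j+O^*(\eta^2),\qquad\omega_{x^*}(\dot x^*)=g_k+O^*(\eta^2).$$
Put $h=x^*-x=(z_k-z_j)\ff'(z_j)+O^*(\eta^2)$. The bound on the derivative of the fourth function in \eqref{eqn-phi} says that
$$\omega_x(\dot x^*-\dot x)+(\partial_{\dot x}\omega)(h)+(\partial_{\dot y}\omega)(h)=O^*(\eta^2).$$
We also have $\omega_{x^*}(\dot x^*)=\omega_x(\dot x^*)+(\partial_h\omega)(\dot x)+O^*(\eta^2)$. Therefore
$$g_k-g_j=d\omega(h,\dot x)-(\partial_{\dot y}\omega)(h)+O^*(\eta^2).$$
Now $\dot x=(0,g_j)+\sum\dot u_i\xi_i+O^*(\eta^2)$. Using \eqref{eqn-tangent}, we obtain
$$g_k=g_j+\gamma_j(z_k-z_j)+O^*(\eta^2),\qquad\gamma_j=\big(d\omega(\ff',(0,g_j))-(\partial_{\dot y}\omega)(\ff')\big)\big|_{z=z_j}.$$
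In particular $\gamma_k-\gamma_j=O^*(\eta)$. So the holomorphic functions $g_j+\gamma_j(z-z_j)$ on the discs $|z-z_j|<2\eta$ agree up to $O^*(\eta^2)$ on overlaps. A partition of unity glues them to a smooth function $g$ on $\Delta'$ with $\bar\partial g=O^*(\eta)$.

Let $v_1(z)$ be the class modulo $\gG$ of the vector in $T_A|_{f(z)}$ that satisfies $dF=-P$ and has the same components along $w_1,\ldots,w_{D-1}$ as $(0,g(z))$. Then $\|\bar\partial v_1\|=O^*(\eta)$. Near $z_j$, adding the image of $\sum\dot u_i\xi_i(\ff(z))$ does not change the class, and it gives a vector within $O^*(\eta)$ of $\dot w$. The last function in \eqref{eqn-phi} bounds the Fubini--Study norm of $\dot w$ by $\tau^{O(1)}$. Hence $\|v_1\|\leq\tau^{O(1)}$ on $\Delta'$, in the quotient norm.

\textbf{Step 5: correction.} Let $v_0$ be the pullback of a smooth section of $T_A|_X$ with $dF=-P$. Both $v_0$ and $\bar\partial v_0$ are bounded, because $f$ is a Brody curve. Let $\chi$ be a product of cutoff functions, one for each pole in $\Delta_{4r}$, that vanishes within $\delta$ of the poles and equals $1$ beyond $2\delta$. Put $v_2=\chi v_1+(1-\chi)v_0$. Then $\|v_2\|\leq\tau^{O(1)}$. The form $\bar\partial v_2$ has values in $Q$, and
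$$\|\bar\partial v_2\|\leq O^*(\eta)+\tau^{O(1)}\delta^{-1}\sum_{\text{poles }z_0}\mathbf 1_{|z-z_0|\leq2\delta}.$$

Choose an ample $H$ such that $T_X(H)$ is globally generated. On $\Delta_{4r}$, the bundle $f^*\OO(-H)$ has a holomorphic frame $s$ with $\|s\|=1$ on the boundary. The function $-\log\|s\|$ is the Green potential of a positive measure of bounded density and mass $O(\tau)$. So it lies between $0$ and $O(\tau^2)$. We thus get a bounded holomorphic surjection from a trivial bundle onto $Q$, with a smooth right inverse of norm $\exp(O(\tau^2))$. Lift $\bar\partial v_2$ to the trivial bundle, take its Cauchy transform over $\Delta_{2r}$, and project to $Q$. The resulting section $v_3$ satisfies $\bar\partial v_3=\bar\partial v_2$ on $\Delta_{2r}$ and
$$\|v_3(z)\|\leq1+\exp(O(\tau^2))\sum_{\text{poles }z_0}\frac\delta{\delta+|z-z_0|}.$$
So $v=v_2-v_3$ is holomorphic, and $dF(v)=-f^*P$. Its norm is at most $\exp(O(\tau^2))$ everywhere. It is at most $\tau^{O(1)}$ outside $O(\tau)$ discs of radius $\sqrt\delta$, and these discs do not contain $0$. This gives the required bounds.
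\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-main}(2)}
We argue as in \cite[\S4.1]{Yeong}. Suppose that \eqref{eqn-range} fails for the index $i$, and write $A=\PP^{n_i}\times A'$. If $X$ contains a fiber $\PP^{n_i}$, then it contains a line. Otherwise $X$ defines a morphism $A'\to|\OO_{\PP^{n_i}}(a_i)|$. It is finite, since the hyperplane class pulls back to an ample class. So its image meets every closed subvariety of codimension at most $D-n_i$.

The forms of degree $a_i$ that vanish on some line form a closed cone of codimension $\max(0,a_i+3-2n_i)$. If $a_i\leq D+n_i-3$, this is at most $D-n_i$, and $X$ contains a line. (For $n_i=1$, the inequality rules out the finite morphism.) The only other possibility is $n_i=2$ and $a_i=D=4$. Then the image meets the closure of the locus of binodal quartics, which has codimension two. Every curve in this closure has a component of genus at most one.\qed

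\subsection{Proof of Theorem \ref{thm-main}(1)(a)}
Let $F$ be very general. The inequality to be proved involves only genus and degree. So it suffices to consider a general fiber $f:Y\to X$ of each family in \S\ref{sec-lift}. Let $g$ be its genus.

\textbf{Case 1:} All determinants vanish on the family. Then $f(Y)$ is one of the finitely many components of the set $Z$ of Lemma \ref{lem-Z}, and $g\geq2$ by Lemma \ref{lem-osc}.

\textbf{Case 2:} Some determinant is nonzero on $Y$. By \eqref{eqn-lambda}, the associated map satisfies $0\leq\deg\lambda\leq2g-2$. If $g=1$, then $\lambda$ is constant, contrary to Lemma \ref{lem-fibers}. So $g\geq2$, and Lemma \ref{lem-schwarz}(1) gives $\deg f\leq2C(2g-2)$. The constant depends only on $X$, because there are finitely many sets $\Gamma$.\qed

\subsection{Proof of Theorem \ref{thm-main}(1)(b)}
Openness follows from Brody's lemma \cite{Brody}. For almost every $F$, the hypersurface $X$ is smooth and algebraically hyperbolic, and Lemmas \ref{lem-fibers} and \ref{lem-Z} and Proposition \ref{prop-def} apply. Suppose that such an $X$ is not Kobayashi hyperbolic, and let $f$ be a Brody curve in it. Since $X$ has no rational or elliptic curves, $f(\CC)\not\subseteq Z$. Choose $\ff$ as in \S\ref{sec-fol}, and translate $z$ so that $f(0)\notin Z$ and $0$ is not a pole. Then choose $\rR$ and $\gG$.

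For large $r\in\rR$, let $\nu$ be the lifting of Proposition \ref{prop-def}. The liftings at the point $f(0)$ modulo $\gG|_0$ form an affine space that does not depend on $r$. The determinants are polynomial maps on this space, and by Lemma \ref{lem-Z} they have no common zero. By the Nullstellensatz, the components of finitely many determinants generate the unit ideal. Since $\|\nu(0)\|\leq T(r)^{O(1)}$, one of these determinants $w$ satisfies $\|w(0)\|\geq T(r)^{-O(1)}$.

Let $\lambda:\Delta_{2r}\to\PP(\mathbb U)$ be the map defined by $w$. Jensen's formula gives
$$T_\lambda(r)\leq T_{f,\det\gG^*}(r)+m(r,w)-\log\|w(0)\|\leq T_{f,\det\gG^*}(r)+O(\log T(r)).$$
By \eqref{eqn-G}, the limit of $T_\lambda(r)/T(r)$ over $\rR$ is zero. By Lemmas \ref{lem-fibers} and \ref{lem-schwarz}(2), so is the limit of $T(r/2)/T(r)$. This contradicts \eqref{eqn-doubling}.\qed

\begin{remark}
The exceptional set in Theorem \ref{thm-main}(1)(b) comes from the Borel--Cantelli lemma. Our argument does not show that it lies in a proper algebraic subset of $V$, or in a countable union of such subsets. Thus we do not obtain Kobayashi hyperbolicity of a Zariski general hypersurface throughout the range \eqref{eqn-range}.
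\end{remark}

\end{document}
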